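# Symmetry breaking in the random intersecting family process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choose $r$-subsets of $[n]$ one at a time, each uniformly among the sets that meet all earlier choices, until a maximal intersecting family $\mathcal F$ is reached. The size and structure of $\mathcal F$ were known only for $r=o(n^{5/12})$. For $n^{1/2+\epsilon}\le r\le n^{1-\epsilon}$ we prove that $|\mathcal F|=\binom nr e^{-(1/2+o(1))r}$ and that some vertex lies in at least a $1/2-o(1)$ fraction of the members. For $r\le n^{1/2-\epsilon}$ we determine the structure of $\mathcal F$ and find an infinite sequence of phase transitions.

## 1. Results

Write $N=\binom nr$ and $D=\binom{n-r}r$. "Whp" means with probability tending to $1$.

Bohman, Cooper, Frieze, Martin and Ruszinkó [1] showed that $r=n^{1/3}$ is the threshold for $\mathcal F$ to be a full star. They asked for the structure of $\mathcal F$ when $n^{1/3}\ll r<n/2$. The best previous results are as follows.

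* Patkós [3] and Bennett, Frieze, Newman and Pegden [4] treated $r=\Theta(n^{1/3})$.
* Bohman, Frieze, Martin, Ruszinkó and Smyth [2] solved the range $n^{1/3}\ll r\ll n^{5/12}$. There all but about $r/n^{1/3}$ members contain a common vertex.
* For $r\gg\sqrt{n\log n}$, the bounds stated in [4] are $\Omega((N/D)\log N)\le|\mathcal F|\le O(N^{1-\eta})$. For $r=o(n)$ this lower bound is only $N^{o(1)}$.

I know of no structural result beyond $n^{5/12}$. Our main theorem concerns the range in which two random $r$-sets almost always intersect.

**Theorem 1.** Fix $\epsilon>0$ and let $n^{1/2+\epsilon}\le r\le n^{1-\epsilon}$. Whp the following hold.

(a) $\displaystyle |\mathcal F|=\binom nr\exp\Big(-\frac r2+O\Big(\frac r{\log^{0.1}n}\Big)\Big)$.

(b) Some vertex lies in at least $(1/2-o(1))|\mathcal F|$ members of $\mathcal F$.

(c) There are a set $X$ of $2r$ vertices and an intersecting family $\mathcal J$ of subsets of $X$, each of size $O(r/\log n)$, such that $A\cap X\in\mathcal J$ for all but $o(|\mathcal F|)$ members $A$ of $\mathcal F$.

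Thus $|\mathcal F|=N^{1-o(1)}$. In particular, the $\eta$ in the upper bound stated in [4] cannot be a constant in this range.

**Theorem 2.** Fix $\epsilon>0$ and let $n^{1/3+\epsilon}\le r\le n^{1/2-\epsilon}$. Put
$$\lambda=\frac{r^2}n,\qquad T=\frac nr\max_{d\in\mathbb N,\ d\ge1}\lambda^{(d-1)/2}n^{-1/d},$$
and let $\omega\to\infty$. Whp there are a vertex $v$ and a family $\mathcal S\subseteq\mathcal F$ of sets avoiding $v$, with $T/\omega\le|\mathcal S|\le\omega T$, such that $\mathcal F$ differs in $o(|\mathcal F|)$ sets from
$$\{A:\ v\in A,\ A\text{ meets every member of }\mathcal S\}.$$
Moreover $|\mathcal F|=N\lambda^{(1+o(1))|\mathcal S|}$.

For $r=\lfloor n^\alpha\rfloor$ the two theorems give $\log(N/|\mathcal F|)=n^{\varphi(\alpha)+o(1)}$ whp, where
$$\varphi(\alpha)=\begin{cases}1-\alpha-(d-1)(\frac12-\alpha)-\frac1d&\text{if }\frac12-\frac1{d(d-1)}<\alpha\le\frac12-\frac1{d(d+1)},\ d\ge3,\\[2pt] \alpha&\text{if }\frac12<\alpha<1.\end{cases}$$
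So $1/3$ and $5/12$ begin an infinite sequence of transitions, $1/3,\ 5/12,\ 9/20,\ 7/15,\dots$.

**Outline of the proof of Theorem 1.** While the density of available sets falls to $e^{-s}$, the least eigenvalue of the Kneser graph amplifies degree fluctuations by about $e^{sr/n}$. Their initial size is about $e^{-r^2/2n}$, so they become visible at $s\approx r/2$. They then order the vertices by Gaussian weights (§4). We show that this order persists, together with a convexity property (§5). These two properties stop the decay after a further loss of only $e^{o(r)}$ (§6). Section 6 draws on the classical shifting and reflection techniques; see [8].

## 2. Preliminaries

Write $p=r/n$, $L=\log n$ and $C+u=C\cup\{u\}$. We use Chernoff bounds and three standard results.

* **Freedman's inequality** [5]. A martingale started at $0$, with jumps at most $a$ and predictable quadratic variation at most $b$, ever reaches absolute value $x$ with probability at most $2\exp(-x^2/(2b+2ax))$.
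* **The FKG inequality** [6]. Increasing functions on a finite distributive lattice are nonnegatively correlated under the uniform measure.
* **The Kneser spectrum** [7]. Let $Pf(A)$ be the average of $f$ over the $r$-sets disjoint from $A$. The eigenvalues of $P$ are $(-1)^i\binom{n-r-i}{r-i}/D$ for $0\le i\le r$, with multiplicities at most $n^i$. The eigenspace for $i=1$ is spanned by the functions $\phi_v(B)=\mathbf 1[v\in B]-p$.

Give every $r$-set an independent Poisson clock of rate $1/D$. A set is *available* if it meets all sets chosen so far. An available set is chosen whenever its clock rings, with repetitions allowed. The family $\mathcal A_t$ of available sets decreases to $\mathcal F$.

Call a time $t$ *settled* if $\mathcal A_t$ has an intersecting subfamily of size at least $(1-2/L)|\mathcal A_t|$.

**Lemma 3.** Whp $|\mathcal F|=(1-o(1))|\mathcal A_t|$ for every settled $t$.

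*Proof.* Take such a subfamily $\mathcal G$ at the first settled time $t'$. Afterwards $|\mathcal A_t\cap\mathcal G|$ decreases at expected rate $1/D$ times the number of disjoint pairs between $\mathcal A_t\cap\mathcal G$ and $\mathcal A_t\setminus\mathcal G$. The quantity $|\mathcal A_t\setminus\mathcal G|$ decreases at least as fast in expectation. So the conditional expectation of $|\mathcal G\setminus\mathcal F|$ is at most $|\mathcal A_{t'}\setminus\mathcal G|$. Apply Markov's inequality. ∎

## 3. Concentration on boxes

In §§3–6 we assume $n^{1/2+\epsilon}\le r\le n^{1-\epsilon}$. Let $K$ be a large absolute constant. Exponents in $n^{O(1)}$ are absolute and do not depend on $K$. Put
$$\rho=\frac r{n-r},\qquad \Lambda=\log\frac ND=(1+O(p))pr,\qquad s_0=\frac{\Lambda/2-KL}\rho=\frac r2+o\Big(\frac rL\Big),$$
$$\eta_0=L^{-0.4},\quad\eta_1=L^{-0.3},\quad\eta_2=L^{-0.1},\qquad t_0=e^{s_0}-1,\quad t_1=t_0e^{\eta_1r},\quad t_2=t_0e^{\eta_2r}.$$
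Note that $n^{2\epsilon}\le\Lambda\le2rn^{-\epsilon}$.

For an $r$-set $B$, let $R_t(B)=P\mathbf 1_{\mathcal A_t}(B)$. This is the rate at which sets disjoint from $B$ are chosen. Define
$$H_t(B)=\int_0^tR_{t'}(B)\,dt'=\sum_{B'}\psi_t(B')\,\mathbf 1[B\cap B'=\emptyset],\qquad 0\le\psi_t\le t/D,\tag{1}$$
where $D\psi_t(B')$ is the time for which $B'$ has been available. Let $M_t(B)$ be the martingale $\mathbf 1[B\in\mathcal A_t]e^{H_t(B)}$, frozen when $H_t(B)$ reaches $2r$. Then $M_t\le e^{2r}$, and
$$|\mathbf 1_{\mathcal A_t}-e^{-H_t}M_t|\le e^{-2r}M_t,\tag{2}$$
with the left side equal to zero where $H_t<2r$.

A vertex set is *$\theta$-generic* if it meets each chosen set in at most $\theta r$ vertices. It is *typical* if it is $\kappa$-generic, where $\kappa=12/\log(1/p)=O(1/L)$. The number of $r$-sets meeting a given $r$-set in more than $\kappa r$ vertices is at most
$$2^rp^{\kappa r}N\le e^{-11r}N.\tag{3}$$

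Put $c_0=e^{-100}$, $c_1=c_0e^{-10^4}/50$ and $c_2=c_1/2000$. An $r$-set $e$ is *deficient* in a vertex set $S$ if $|e\cap S|<0.95p|S|$. If $|S|\ge c_1n$, at most $e^{-2c_2r}N$ sets are deficient in $S$. Let $\tau$ be the minimum of $t_2$ and the first time at which one of the following holds:

1. $|\mathcal A_t|\ge e^{2\eta_2r}N/(1+t)$;
2. for some $S$ with $|S|\ge c_1n$, at least $e^{-c_2r}N/(1+t)$ available sets are deficient in $S$;
3. at least $e^{3\eta_2r}$ choices have been made.

The expected number of choices up to $\tau$ is at most $re^{\Lambda+2\eta_2r}$, so whp condition 3 does not cause the stop. By (3), up to time $\tau$ at most $e^{-10r}N$ of the $r$-sets are atypical.

A *box* $Q$ is the family of transversals of $r$ disjoint nonempty vertex sets, called its *blocks*. It is *fat* if at least $r/20$ blocks have size at least $c_0/p$. Let $\operatorname{dis}(Q,e)$ be the fraction of members of $Q$ disjoint from $e$. If the blocks are $Q_i$, then $\operatorname{dis}(Q,e)\le\exp(-\sum_i|e\cap Q_i|/|Q_i|)$. Put $\zeta=e^{-0.4\Lambda}$ and $\zeta'=e^{-L^3/3}$.

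**Lemma 4.** Whp the following hold for all $t\le\tau$.

(a) The average of $M_t$ on every fat box is at most $2$.

(b) The average on a fat box $Q$ is $1\pm\zeta'$ if $\operatorname{dis}(Q,e)\le e^{-L^3}$ for every $e$ chosen so far.

(c) Let $|S|\ge n/3$, $U\subseteq S$ and $|U|\le2$. The average of $M_t$ on $\{B:U\subseteq B\subseteq S\}$ is at most $2$. It is $1\pm\zeta$ if no chosen set is deficient in $S$. It is $1\pm\zeta'$ if every chosen set has at least $r/4$ vertices in $S$.

*Proof.* For a fat box $Q$ and a box $Q'$ obtained by shrinking its blocks, put $b=2(|Q|/|Q'|)^{0.01}$. Let $X$ be the average of $M$ on $Q'$. Stop at $\tau$, or earlier if $X\ge b$ for some such pair. Since $M$ has no upward jumps, $X\le b$ throughout. Pairs with $|Q'|<e^{-200r}|Q|$ cannot cause the stop, so fix a pair with $|Q'|\ge e^{-200r}|Q|$.

Given $\alpha\in\{e^{-L^3},e^{-0.9\Lambda}\}$, call $e$ *large* if $\operatorname{dis}(Q',e)>\alpha$. Call $\alpha$ *usable* if all large sets are deficient in one set $S$ with $|S|\ge c_1n$.

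The value $e^{-L^3}$ is always usable. Indeed, at most $r/100$ blocks of $Q$ have size above $100/p$, and at most $r/50$ shrink by a factor above $e^{10^4}$. So at least $r/50$ blocks of $Q'$ have size between $c_0e^{-10^4}/p$ and $100/p$. Take $S$ to be their union.

Fix a usable $\alpha$. Write $\bar H=\min(H,2r)$. Let $\Psi$ be the average on $Q'$ of $\frac1{2r}\int M\,d\bar H$, and let $\tilde X$ be $\Psi$ plus the average of $M(1-\bar H/2r)$. Both $X$ and $\tilde X$ are martingales started at $1$, and $\Psi\le\tilde X$. Stop also if $\Psi=2b$.

The members of $Q'$ disjoint from $e$ form a smaller box, or there are none. Hence choosing $e$ decreases $X$ by at most $b\operatorname{dis}(Q',e)^{0.99}$, and it decreases $\tilde X$ by no more than $X$. The compensator of the decreases of $X$ is $2r\Psi\le4rb$.

Split each martingale according to whether the chosen set is large. By condition 2, the compensator of the large part is at most $bre^{\Lambda-c_2r}$. The other part has jumps at most $b\alpha^{0.99}$ and predictable quadratic variation at most $4rb^2\alpha^{0.99}$. By Freedman's inequality it stays within $b\alpha^{0.49}$ of zero, except with probability $e^{-n^2}$.

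There are at most $(r+1)^{2n}$ pairs. So whp $X,\tilde X\le1+o(b)$ for all of them, and neither early stop occurs. Taking $Q'=Q$ gives (a). If no large set has been chosen, it also gives $|X-1|\le3\alpha^{0.49}$, which proves (b).

For (c), average over the boxes whose blocks are the singletons of $U$ and the parts of an equipartition of $S\setminus U$. These boxes are fat. They satisfy $\operatorname{dis}(Q,e)\le e^{-0.9\Lambda}$ if $e$ is not deficient in $S$, and $\operatorname{dis}(Q,e)\le e^{-L^3}$ if $|e\cap S|\ge r/4$. ∎

## 4. The linear phase

**Lemma 5.** Whp $\tau=t_2$, and there are $\delta=\Theta(n^{-K})$ and $g\in\mathbb R^n$ with the following properties. We relabel the vertices so that $g_1\ge\dots\ge g_n$.

(a) $H_{t_0}(A)=s_0-\delta\sum_{v\in A}g_v+O(\delta n^{-10})$ for every $0.65$-generic $r$-set $A$.

(b) All gaps $g_v-g_{v+1}$ are at least $n^{-3}$. For $v\le n/2$, both $g_v$ and $-g_{n+1-v}$ equal $\sqrt{2\log(n/v)}+o(\sqrt L)$. With $v_1=ne^{-L^{0.01}}$, we have $|g_v|\le L^{0.01}$ for $v_1\le v\le n-v_1$. The empirical distribution of the $g_v$ tends to the standard normal distribution.

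(c) Every set chosen by time $t_2$ has at least $0.9r$ vertices in $V=\{v:|g_v|\le1000\}$.

*Proof.* Use the time variable $s=\log(1+t)$. Put $G=H-s$ and $\xi=e^s\mathbf 1_{\mathcal A}-1$. Then
$$\partial_sG=P\xi=-PG+E,\qquad\text{where } E=P(\xi+G).$$
Let $\gamma(s)$ be $\zeta$ plus the supremum of $|G_{s'}(B)|$ over $s'\le s$ and $B$ typical at time $s'$. Stop at $\min(\tau,t_0)$, or earlier if $\gamma=1$ or a conclusion of Lemma 4 fails.

We have $|G|,|\xi|\le e^r$ and $M\le e^{2r}$ everywhere. So atypical sets contribute at most $e^{-5r}$ to each average below. We absorb these contributions into the error terms.

**Bounding $E$.** On typical sets,
$$\xi+G=(M-1)(1+s-H)+O(\gamma^2M).$$
Expand $H$ by (1). Apply Lemma 4(c) to the complements of $A$ and of $A\cup B'$, for typical $B'$. Since $PH\le s+2$, we get
$$|E(A)|\le n^{O(1)}(\zeta+\gamma^2)\quad\text{for typical }A.\tag{4}$$
The same holds for $0.65$-generic $A$ with $\zeta'$ in place of $\zeta$.

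Let $\Pi$ be the orthogonal projection onto the span of the $\phi_v$, on which $P=-\rho$. Inner products are averages over all $r$-sets. We claim the sharper estimate
$$\|\Pi E+\rho\Pi M\|_\infty\le n^{O(1)}\gamma^2.\tag{5}$$
Since $G_s=\int_0^sP\xi_{s'}ds'$, it suffices to show that $\langle\phi_v(M_s-1),P\xi_{s'}\rangle=O(\gamma(s)^2)$ for $s'\le s$.

Take a uniformly random $S$ of size $\lfloor n/2\rfloor$. The inner product is the expected product of two averages: that of $\phi_v(M_s-1)$ over $r$-subsets of $S$, and that of $\xi_{s'}$ over $r$-subsets of $[n]\setminus S$. Both are always $O(1)$. Only $e^{o(r)}$ sets have been chosen, so with probability $1-e^{-\Omega(r)}$ none is deficient in $S$ or its complement. In that case Lemma 4(c) bounds the two averages by $O(\zeta)$ and $O(\gamma)$. This proves (5).

**Solving the equation.** By symmetry and Cauchy–Schwarz, the projection onto the $i$th eigenspace has sup-norm at most $n^{i/2}$. The $i$th eigenvalue has modulus at most $\rho^i$. So the part of $P^k$ with $i\ge2$ has sup-norm at most $2n\rho^{2k}$ if $\rho^k\le1/n$. Otherwise its norm is at most $2+\sqrt n\le n^3\rho^{2k}$. Summing the exponential series gives $\|e^{-sP}(I-\Pi)\|_{\infty\to\infty}\le2n^3e^{\rho^2s}$.

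Put $b=np(1-p)/(n-1)$ and $y_v=\langle M,\phi_v\rangle/b$, so that $\Pi M(A)=\sum_{v\in A}y_v$. Define
$$h(s)=\rho\int_0^se^{\rho(s-s')}y(s')\,ds'=\int_0^s\big(e^{\rho(s-s')}-1\big)\,dy(s').$$
We have $G_s=\int_0^se^{-(s-s')P}E_{s'}\,ds'$. The part of $E$ supported on atypical sets is mapped by $P$ to a function bounded by $e^{-8r}$. So this part matters only through the identity term of the exponential series. Now (4), (5) and $\rho^2s_0=o(\Lambda)$ give, for typical $A$,
$$\Big|G_s(A)+\sum_{v\in A}h_v(s)\Big|\le e^{-0.39\Lambda}+n^{O(1)}\int_0^se^{\rho(s-s')}\gamma(s')^2\,ds'.\tag{6}$$
For $0.65$-generic $A$ there is an extra term $n^{O(1)}\zeta'$.

The martingale $y$ has jumps at most $n^{O(1)}e^{-\Lambda}$, occurring at rate $O(e^\Lambda)$. By Doob's inequality, whp $\|y\|_\infty\le n^{O(1)}e^{-\Lambda/2}$ throughout. We claim that, for an absolute constant $C_0$,
$$\gamma(s)\le3e^{-0.39\Lambda}+n^{C_0}e^{\rho s-\Lambda/2}.$$
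While this bound holds, the integral term in (6) is at most $n^{O(1)+2C_0-K}e^{\rho s-\Lambda/2}$. For suitable $C_0$ and then large $K$, (6) therefore returns a strictly better bound. The claim follows by continuity, and in particular $\gamma\le n^{O(1)-K}$.

It follows that $(1+t)\mathbf 1_{\mathcal A_t}\le2M$ on typical sets. A family $\{B:|B\cap S|=i\}$ is an average of fat boxes, obtained from equipartitions of $S$ and its complement, unless its members have at least $r/2$ vertices in a side of size below $2c_0n$. At most $e^{-10r}N$ sets are of the latter kind. So every family $\mathcal E$ defined by a condition on $|B\cap S|$ satisfies
$$(1+t)|\mathcal A_t\cap\mathcal E|\le4|\mathcal E|+e^{-5r}N.$$
This excludes conditions 1 and 2 up to time $t_0$. Since $\mathcal A_t$ decreases and $t_2/t_0=e^{\eta_2r}$, it excludes them up to $t_2$ as well. Thus whp $\tau=t_2$. At $s=s_0$ the error in (6) is $n^{O(1)-2K}$.

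**The Gaussian limit.** By Lemma 4(c), choosing a typical set $e$ changes $y_v$ by $b^{-1}e^{-\Lambda}(\rho\phi_v(e)+O(\zeta))$. Let $\Sigma$ be the matrix with entries $\mathbf 1[u=v]-1/n$. By Lemma 4(c) with $S=[n]$, the predictable covariance of $y$ grows at rate
$$\rho^2b^{-1}e^{-\Lambda}\big(\Sigma+O(n^{O(1)-K})\big).$$
Put
$$\delta^2=\rho^2b^{-1}e^{-\Lambda}\int_0^{s_0}(e^{\rho s}-1)^2ds\sim\tfrac12n^{-2K},\qquad g(s)=\frac1\delta\int_0^s\big(e^{\rho(s_0-s')}-1\big)dy(s'),$$
and let $g=g(s_0)=h(s_0)/\delta$. Then (a) follows from (6).

The martingale $g(s)$ has jumps at most $n^{O(1)}e^{-\Lambda/2}$. Its covariance grows at rate $\theta'(s)(\Sigma+O(n^{O(1)-K}))$, where $\theta$ is deterministic and increases from $0$ to $1$. We compare it with $g^*\sim N(0,\Sigma)$ by Lindeberg's method.

Let $\chi$ be an indicator function on $\mathbb R^n$ smoothed at scale $n^{-5}$, so that its derivatives of order at most three are $n^{O(1)}$. Put $\chi_s(x)=\mathbb E\chi(x+\sqrt{1-\theta(s)}\,g^*)$. By Taylor's formula the total drift of $\chi_s(g(s))$ is $n^{O(1)-K}$. Hence $\mathbb E\chi(g)=\mathbb E\chi(g^*)+o(1)$. The vector $g^*$ consists of independent standard normals minus their mean, and whp it satisfies (b) with room to spare. This proves (b).

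Finally, fix an $r$-set $A$. Apply Freedman's inequality to the $2^r$ signed sums $\sum_{v\in A}\pm g_v(s)$. It shows that, after any stopping time, $(g_v)_{v\in A}$ moves by $10r$ in $\ell^1$ with conditional probability at most $e^{-10r}$. The expected number of rings by time $t_2$ is at most $e^r$, and each ringing set is uniform and independent of the past. Applying the bound before and after each ring shows that whp every such set $e$ has $\sum_{v\in e}|g_v|\le21r$. This gives (c). ∎

## 5. The order persists

Fix an outcome satisfying Lemmas 3–5. The rest of the proof of Theorem 1 is deterministic. From now on $t\in[t_0,t_2]$, and "generic" and "typical" refer to all sets chosen by time $t_2$.

Put $w_t=e^{-H_t}$. Then $w_t\le2/t_0$ on $0.65$-generic sets. A quantity is *negligible* if it is at most $e^{-\Omega(r)}N/t_0$. For an $(r-1)$-set $C$ and vertices $u<v$ outside it, put
$$\Delta_{uv}(C)=H_t(C+v)-H_t(C+u).$$
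Let $\delta'=\delta n^{-4}$, $\sigma=\epsilon/100$, $v_0=\lceil rn^\sigma\rceil$ and $j=\lceil rL^{-1.2}\rceil$. We use three types of triples $u<v<z$, each with parameters $c,J,\beta$ and a time range.

| Type | Conditions | $c$ | $J$ | $\beta$ | Times |
|---|---|---|---|---|---|
| I | $u\le4r$ and $\lvert g_v\rvert,\lvert g_z\rvert\le L^{0.01}$ | $L^{0.45}$ | $v_0$ | $r/v_0$ | $t\le t_2$ |
| II | $u\le4r$ and $v>v_0$ | $\sigma/10$ | $v_0$ | $r/v_0$ | $t\le t_2$ |
| III | $u=1$ and $v>j$ | $1/10$ | $j$ | $L^{-0.05}$ | $t\le t_1$ |

In each case $v>J$ and $\beta(c+1+1/c)=o(1)$. Lemma 5(b) gives $g_u-g_v\ge c(g_v-g_z)+1$; for type III this uses $j\ge\sqrt n$. A set is *admissible* for a triple if it is $0.6$-generic and has at most $\beta J$ vertices in $[J]$.

**Proposition 6.** The following hold.

**(S)** For every $0.6$-generic $(r-1)$-set $C$ and $u<v$ outside it, $\Delta_{uv}(C)\ge\delta'$ on $[t_0,t_2]$. Moreover, $\Delta_{uv}(C)$ decreases by at most $n^{-\omega(1)}$ on any time interval.

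**(R)** For every listed triple, throughout its time range, and every admissible $C$ avoiding $u,v,z$,
$$\Delta_{uv}(C)\ge c\,\Delta_{vz}(C)\ \text{ if }|C|=r-1,\qquad\Delta_{uv}(C+z)\ge c\,\Delta_{vz}(C+u)\ \text{ if }|C|=r-2.$$

The proof is a continuity argument, based on the following lemma.

**Lemma 7.** Suppose the inequalities in (S) and (R) hold at time $t$. Let $Y\subseteq X$, where $|X|\le2r$ and $X\cap V$ is $0.65$-generic. Put $\mathcal B=\{B:B\cap X=Y\}$. Then, up to a negligible error,
$$|\mathcal A_t\cap\mathcal B|=(1\pm n^{-\omega(1)})\,w_t(\mathcal B).$$

*Proof.* Let $V'=V\setminus X$. For $B\in\mathcal B$, list $B\cap V'$ as $b_0<\dots<b_m$. Call $b_i$ *mobile* if $i$ is odd and $i<m$. The *cell* of $B$ consists of all sets obtained by moving each mobile $b_i$ within $V'\cap(b_{i-1},b_{i+1})$. The cells are boxes, and they partition $\mathcal B$. We discard four kinds of cells.

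*First*, discard cells with no typical member, and cells with fewer than $r/15$ blocks of size at least $2c_0/p$. A set in a cell of the latter kind either has $r/2$ vertices outside $V'$, or has $r/6$ mobile vertices within $2c_0/p$ places of their predecessors in $V'$. Choosing those vertices last shows that there are at most $2^{r+1}(3c_0)^{r/6}N$ such sets. So the number of discarded sets is negligible.

Every remaining cell $Q$ is fat and consists of $0.51$-generic sets. Put $\bar w_Q=\max_Qw\le2/t_0$. By (2) and Lemma 4(a), $|\mathcal A_t\cap Q|\le2|Q|(\bar w_Q+e^{-2r})$. To discard further cells, it is therefore enough to bound $\sum|Q|\bar w_Q$.

*Second*, discard cells whose members have fewer than $c_3r$ vertices in $\{v\notin X:g_v<-1000\}$. For a small constant $c_3>0$ these cells contain $e^{-\Omega(r)}N$ sets, so their contribution is negligible.

For $B\in Q$, pick $u,v,z\notin B\cup X$ with $u\le4r$ and $g_v,-g_z\in(1000,1001]$. Put $B^+=B-b_m+v$ and $B^-=B-b_0+z$. Every $B'\in Q$ has $b_{i-1}<b_i'<b_{i+1}$. Replace $b'_0,b'_1,\dots,b'_m$ in turn by $v,b_0,\dots,b_{m-1}$. This turns $B'$ into $B^+$ through $0.6$-generic sets, and each step replaces a vertex by a smaller one. By (S) and the symmetric argument,
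$$H(B^+)\le H(B')\le H(B^-)\qquad\text{for all }B,B'\in Q.\tag{7}$$

*Third*, discard cells on which $H$ varies by more than $L^{0.6}$. For $B$ in such a cell, let $x$ be the larger of $H(B)-H(B^+)$ and $H(B^-)-H(B)$. By (7), $x\ge L^{0.6}/2$ and $\bar w_Q\le e^xw(B)$. Apply (R) to the type I triple $(u,v,b_m)$ or $(u,b_0,z)$. It shows that $B-b_m+u$ or $B-b_0+u$ has weight at least $\exp(L^{0.45}x)w(B)\ge n^{\omega(1)}\bar w_Q$. Each set arises in this way at most $n^2$ times. So these cells have $\sum|Q|\bar w_Q\le n^{-\omega(1)}w(\mathcal B)$.

*Fourth*, put $\ell=\lceil r/L^5\rceil$. Discard cells for which some $3\ell$ consecutive vertices of $V'$ include no non-mobile vertex of $B$. For $B$ in such a cell, $B^+$ misses an interval $I$ of $\ell$ consecutive vertices of $V'$. Move $q=\lceil L^2\rceil$ of the $c_3r$ vertices guaranteed by the second step into $I$. By (S) this does not decrease the weight. Given $I$, each result comes from at most $\binom nq$ sets $B^+$. So (7) gives
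$$\sum|Q|\bar w_Q\le n^3\binom nq\binom{\lfloor c_3r\rfloor}q^{-1}\binom\ell q^{-1}w(\mathcal B)=n^{-\omega(1)}w(\mathcal B).$$

Now let $Q$ be a remaining cell and put $d=\lceil L/\sqrt{\log L}\rceil$. The members of $Q$ disjoint from at most $d$ given typical $r$-sets form a box $Q'$, or there are none. This box is fat, because only $o(n)$ vertices have been removed from the blocks. By Lemma 5(c), each chosen set $e$ has at least
$$0.9r-0.65r-(d+1)\kappa r-9\ell\ge r/5$$
vertices in the mobile blocks of $Q'$. These blocks have size below $3\ell$. So $\operatorname{dis}(Q',e)\le e^{-L^3}$, and Lemma 4(b) applies to $Q'$.

Let $H^\flat$ be the part of the sum (1) that comes from typical $B'$. Then $|H-H^\flat|\le e^{-r}$. For $i\le d$, the restriction of $(H^\flat)^i$ to $Q$ is a nonnegative combination of indicators of such boxes $Q'$. Therefore
$$\Big|\sum_Q(M-1)(H^\flat)^i\Big|\le\zeta'\sum_Q(H^\flat)^i.\tag{8}$$

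Let $H_0=\min_QH$. Cells with $H_0>r$ contribute negligibly. On any other cell $H$ varies by at most $L^{0.6}$, so
$$e^{H_0-H}=\sum_{i\le d}\frac{(H_0-H^\flat)^i}{i!}\pm n^{-\omega(1)}.$$
By (8), the average over $Q$ of $M-1$ times this polynomial is at most $\zeta'(d+1)(3r)^d=n^{-\omega(1)}$ in absolute value. Since $e^{H_0-H}\ge e^{-L^{0.6}}$ and $M$ has average at most $2$, we get $|\mathcal A_t\cap Q|=(1\pm n^{-\omega(1)})w(Q)$. Sum over $Q$. ∎

*Proof of Proposition 6.* By Lemma 5, all the inequalities hold at $t_0$ with slack at least $\delta'$. We show that, while they hold, each slack decreases by at most $n^{-\omega(1)}$. Continuity then completes the proof.

Call an error *harmless* if it is $n^{-\omega(1)}$ after division by $D$ and integration over the relevant time range. Negligible errors are harmless. For type III, so is the weight of the sets with at least $\beta j-1$ vertices in $[j]$, because their number is at most $2^jp^{\beta j-1}N=\exp(-\Omega(rL^{-0.25}))N$. We omit harmless errors.

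The quantity $D\,\partial_t\Delta_{uv}(C)$ is the number of available sets meeting $C+u+v$ exactly in $u$, minus the number meeting it exactly in $v$. We have $w(B+v)\le e^{-\delta'}w(B+u)$ for $0.6$-generic $B$. So Lemma 7 gives
$$D\,\partial_t\Delta_{uv}(C)=(1+o(1))\sum_{B\cap(C+u+v)=\emptyset}\big(w(B+u)-w(B+v)\big),$$
where the sum is over $0.6$-generic $(r-1)$-sets and all terms are nonnegative. This proves (S). For a listed triple, integration also gives
$$\Delta_{uv}(C)=(1+o(1))\Phi(C),\qquad\Phi(C)=\delta(g_u-g_v)+\sum_{B\cap C=\emptyset}f(B),\tag{9}$$
where $f\ge0$ is supported on admissible sets and does not depend on $C$.

For (R), first let $|C|=r-1$. Then
$$D\,\partial_t(\Delta_{uv}-c\Delta_{vz})(C)=\sum_{B\in\mathcal A_t,\ B\cap C=\emptyset}\big(\mathbf 1_{u\in B}-(1+c)\mathbf 1_{v\in B}+c\mathbf 1_{z\in B}\big).$$
Replace counts by weights. Only sets containing exactly one or exactly two of $u,v,z$ contribute. Call their contributions $S_1$ and $S_2$.

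The sum $S_1$ runs over admissible $(r-1)$-sets $B_1$ avoiding $C+u+v+z$. Write $a=\Delta_{uv}(B_1)$ and $b=\Delta_{vz}(B_1)$, so that $cb\le a$. The corresponding term is
$$w(B_1+v)\big[e^a-1-c(1-e^{-b})\big]\ge w(B_1+u)\big[1-(1+a)e^{-a}\big].$$
Hence
$$S_1\ge\tfrac14\Gamma_1,\qquad\Gamma_1=\sum_{B_1}w(B_1+u)\min(1,\Delta_{uv}(B_1))^2.$$

The sum $S_2$ runs over typical $(r-2)$-sets $B_2$ that avoid $C+u+v+z$ and have at most $\beta J-1$ vertices in $[J]$. Now write $a=\Delta_{uv}(B_2+z)$ and $b=\Delta_{vz}(B_2+u)$. Again $cb\le a$. The corresponding term is
$$w(B_2+u+v)\big[e^{-b}(1-e^{-a})-c(1-e^{-b})\big].$$
The bracket is at least $-c$, and also at least $-a^2(1/2+1/c)$. Hence
$$S_2\ge-(c+1+1/c)\Gamma_2,\qquad\Gamma_2=\sum_{B_2}w(B_2+u+v)\min(1,\Delta_{uv}(B_2+z))^2.$$

To compare $\Gamma_2$ with $\Gamma_1$, fix $B_2$. By the definition of $\Phi$,
$$\sum_{y\le J}\big(\Phi(B_2)-\Phi(B_2+y)\big)\le\beta J\,\Phi(B_2).$$
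So all but $2\beta J$ values of $y$ satisfy $\Phi(B_2+y)\ge\Phi(B_2)/2\ge\Phi(B_2+z)/2$. By (9), at least $J/2$ vertices $y\le J$ outside $C\cup B_2\cup\{u\}$ satisfy $\Delta_{uv}(B_2+y)\ge\Delta_{uv}(B_2+z)/3$. Since $y<v$, they also satisfy $w(B_2+y+u)\ge w(B_2+v+u)$.

Each $B_1$ has at most $\beta J$ representations as $B_2+y$. Thus $\Gamma_2\le18\beta\Gamma_1$, and so $S_1+S_2\ge\Gamma_1/5$. The error from replacing counts by weights is at most $n^{-\omega(1)}\delta'^{-2}(\Gamma_1+\Gamma_2)=o(\Gamma_1)$. So the derivative is nonnegative, up to harmless errors.

When $|C|=r-2$, the derivative of $\Delta_{uv}(C+z)-c\Delta_{vz}(C+u)$ involves only $S_1$. The same conclusion follows. ∎

## 6. The decay stops

Write $B\preceq A$ if $|B\cap[i]|\le|A\cap[i]|$ for all $i$. This order makes the $r$-sets a distributive lattice. If $B\preceq A$ are typical, then $w_t(B)\le w_t(A)$, by (S) applied to swaps within $A\cup B$.

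Redefine $w_t(A)$ as the maximum of $w_t(B)$ over typical $B\preceq A$, or as $0$ if there is no such $B$. This changes $w_t$ only on atypical sets, so Lemma 7 remains true. Now $w_t$ is *shifted*, meaning increasing for $\preceq$. Put
$$W_t(X)=\frac1D\sum_{B\cap X=\emptyset}w_t(B),\qquad Z_t=W_t(\emptyset).$$
We record four facts.

* **(F1)** For typical $A$, $R_t(A)=(1\pm n^{-\omega(1)})W_t(A)\pm e^{-\Omega(r)}/t_0$. This is a case of Lemma 7.
* **(F2)** Call $A$ *alive* if it is typical and $H_t(A)\le r$. Sets that are not alive have negligible total weight. An alive set has $tW_t(A)\le2r$, because $R_t$ decreases and so $tR_t\le H_t$.
* **(F3)** $Z_t\ge1/(3t)$. Indeed, by (F1) the contribution $Z'$ of typical sets satisfies $-\partial_tZ'\le Z'(2Z'+e^{-\Omega(r)}/t_0)$, and $Z'_{t_0}\ge1/t_0$.
* **(F4)** For $i\le r$, the sets containing $[i]$ carry at least a fraction $n^{-i}$ of the weight. This follows from shiftedness by conditioning on $1,2,\dots,i$ in turn.

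Let $\mu_t$ be the probability measure proportional to $w_t$.

**Proposition 8.** Either $\mu_t(1\notin B)\le1/L$ for some $t\le t_1$, or $W_{t_1}([j])\le1/t_2$.

*Proof.* Suppose that both alternatives fail.

Call $(t,X)$ *relevant* if $t\le t_1$, $|X|\le r$ and $W_t(X)\ge e^{-2\eta_1r}/t_0$. For such a pair, let $\nu$ be $\mu_t$ conditioned on $B\cap X=\emptyset$. Put $m_v=\nu(v\in B)$ for $v\notin X$. These marginals are nonincreasing in $v$ and sum to $r$.

For a listed triple outside $X$ and any $x>0$,
$$\nu(v\in B,\ u\notin B)\le e^xm_z+e^{-cx}m_u+n^{-\omega(1)}.\tag{10}$$
To see this, charge sets containing $z$ to themselves. Charge any other $B$ to $B-v+z$ if $\Delta_{vz}(B-v)\le x$, and otherwise use (R) to charge it to $B-v+u$. Atypical and inadmissible sets account for the error term.

If $v>v_0$, shiftedness gives $\nu(u,v\in B)\le2n^{-\sigma}m_u$. So for types I and II,
$$m_v\le e^xm_z+(e^{-cx}+2n^{-\sigma})m_u+n^{-\omega(1)}.\tag{11}$$

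**Step 1: $tZ_t\le\exp(rn^{-4\sigma})$ for all $t\le t_1$.**

Since $W_{t_1}([j])>1/t_2$, some set $A$ disjoint from $[j]$ is alive up to time $t_1$. The pair $(t,\emptyset)$ is relevant by (F3). Apply (10) to the type III triple $(1,v,n)$ with $e^x=p^{-1/2}$. Since $m_n\le p$, we get $\mu_t(v\in B,\ 1\notin B)\le2p^{1/20}$ for all $v>j$.

Put $q=4Lrp^{1/20}$, and recall that $\mu_t(1\notin B)>1/L$. By Markov's inequality, with $\mu_t$-probability at least $1/(3L)$ we have both $|B\cap A|\le q$ and $|B\cap[j]|\le j/2$. Replace $B\cap A$ by unused vertices of $[j]$. This does not decrease the weight, and the map is at most $n^{2q}$-to-one. So $W_t(A)\ge Z_tn^{-2q}/(3L)$. Now use (F2) and $p^{1/20}\le n^{-5\sigma}$.

For the remaining steps put $k=4\lceil r/L^2\rceil$ and $\Theta=\exp(L^{0.005})$.

**Step 2: small marginals force high entropy.** *Suppose $(t,X)$ is relevant and $m_u<\Theta p$ for some $u\le k$ outside $X$. Then $m_y\ge0.9p$ for all $y\le3n/4$ outside $X$. Moreover, every family of at most $e^{-7\eta_0r}N$ sets has $\nu$-measure at most $1/10$.*

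Let $v$ and $z$ be the first and last vertices of $[v_1,n-v_1]\setminus X$. Apply (11) for type I with $x=\eta_0/100$. Since $m_z\le2p$, it gives $m_v-m_z\le\eta_0p/20$. Also
$$\bar m:=\sum_{y<v}m_y\le k+v_1\Theta p\le2k.$$
Since $r\le\bar m+nm_v$, the first assertion follows.

For the second, list $[n]\setminus X$ as $y_1<y_2<\cdots$ and reveal $B$ from the last vertex backwards. Let $q_i$ be the conditional probability that $y_i\in B$. Under the uniform measure it would be $\bar q_i=|B\cap\{y_1,\dots,y_i\}|/i$. Shiftedness gives $q_i\le\bar q_i$, and $\bar q_i\le1/2$ when $y_i\ge v$. So each such step contributes at most $2(\bar q_i-q_i)$ to the relative entropy.

We have $\mathbb E\bar q_i\le\bar m/i+m_v$, and $\mathbb Eq_i\ge m_z$ unless $y_i>z$. The vertices below $v$ contribute at most $\bar mL$ in total. Hence the relative entropy of $\nu$ with respect to the uniform measure on all $r$-sets is at most
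$$\Lambda+3\bar mL+2n(m_v-m_z)+3v_1m_v\le\eta_0r/2.$$
A family of density at most $e^{-7\eta_0r}$ therefore has $\nu$-measure at most $(\eta_0r/2+\log2)/(7\eta_0r)\le1/10$.

**Step 3: the first $k$ marginals become large.** *There is a time $t^*=t_0e^{O(\eta_0r)}$ such that every relevant $(t,X)$ with $t\ge t^*$ satisfies*
$$m_v\le L^{-10}m_u\qquad\text{for all }u\le k\text{ and }v>v_0\text{ outside }X.\tag{12}$$

For bounded $i$ put $t^{(i)}=t_0e^{10i\eta_0r}$. Let $\mathcal U_i$ be the $\preceq$-up-set generated by the typical sets on which $H$ grows by at most $\eta_0r$ during $[t^{(i)},t^{(i+1)}]$. By the last part of (S), $H$ grows by at most $\eta_0r+1$ on every typical member of $\mathcal U_i$. By FKG, Step 1 and (F3),
$$|\mathcal U_i|/N\le\mu_{t^{(i)}}(\mathcal U_i)\le e^{\eta_0r+1}Z_{t^{(i+1)}}/Z_{t^{(i)}}+e^{-r}\le e^{-7\eta_0r}.$$

Put $x_i=\min(1,n^{i\epsilon}\delta'/2)$. We prove by induction on $i$ that
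$$m_u-m_z\ge x_ip\tag{13}$$
whenever $(t,X)$ is relevant, $t\ge t^{(i)}$, $u\le k$, $n/2\le z\le3n/4$ and $u,z\notin X$.

Since $m_z\le2.1p$, this is clear if $m_u\ge\Theta p$. So assume $m_u<\Theta p$. Then $\nu(u,z\in B)\le2.1p\,m_u=o(p)$, and Step 2 gives $\nu(z\in B,\ u\notin B)\ge0.8p$. The case $i=0$ now follows from (S).

Assume (13) for $i$, and let $t\ge t^{(i+1)}$. The restriction of $\nu$ to $\mathcal U_i$ is shifted, so $\nu(z\in B\in\mathcal U_i)\le2.1p\,\nu(\mathcal U_i)\le0.21p$ by Step 2. Thus, with $\nu$-probability at least $p/2$, we have $B=C+z\notin\mathcal U_i$, where $u\notin C$ and both $C+z$ and $C+u$ are typical.

Fix such a $C$ and consider $t'\in[t^{(i)},t^{(i+1)}]$. If $(t',C)$ is relevant, the induction hypothesis gives $W_{t'}(C+z)-W_{t'}(C+u)\ge x_ipW_{t'}(C)$. By (F1), it follows that $\partial_{t'}\Delta_{uz}(C)\ge\frac12x_ipR_{t'}(C+z)$. The other times contribute $n^{-\omega(1)}$ to the integrals of both sides. Since $C+z\notin\mathcal U_i$, integration and (S) show that at time $t$
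$$\Delta_{uz}(C)\ge\tfrac12x_ip\eta_0r\ge2n^\epsilon x_i.$$
Summing $w(C+u)-w(C+z)\ge\Delta_{uz}(C)w(C+z)$ over these $C$ gives $m_u-m_z\ge n^\epsilon x_ip$. This completes the induction.

We have $x_i=1$ for some bounded $i$. For that $i$ the last inequality contradicts $m_u<\Theta p$. So $m_u\ge\Theta p$ for every relevant pair with $t\ge t^*:=t^{(i+1)}$. Finally apply (11) for type II, with $e^x=\Theta^{1/2}$ and $z$ the last vertex outside $X$. Since $m_z\le2p$, this gives (12).

**Step 4: $W_t([k])<1/(nt)$ for $t^*\le t\le t_1$.**

Put $f(i)=\log(ntW_t([i]))$ and suppose that $f(k)\ge0$. Then $(t,[i])$ is relevant for all $i\le k$. Let $a_i$ be its largest marginal, which is that of vertex $i+1$. We have $f(i)-f(i+1)\ge a_i\ge p$. Hence $f(3k/4)\ge kp/4\ge n^\epsilon$, while $f(0)\le2rn^{-4\sigma}$ by Step 1.

Some $i\in[k/2,3k/4)$ has $a_i\le L^2f(i)/k$, since otherwise $f(3k/4)\le e^{-L^2/4}f(0)<1$. Fix this $i$, put $F=f(i)\ge n^\epsilon$, and let $\nu$ be the measure for $(t,[i])$.

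Under $\nu$ we have $\mathbb E|B\cap[v_0]|\le v_0a_i=o(k)$. So some alive set $A$ has $|A\cap[v_0]|\le k/2\le i$. Put $A'=A\setminus[v_0]$. By (12),
$$\mathbb E|B\cap A'|\le rL^{-10}a_i\le F/L^6.$$
Thus $|B\cap A'|\le2F/L^6$ with probability at least $1/2$. Move those vertices to unused places in $(i,v_0]$. As in Step 1, this gives the second inequality in
$$W_t(A)\ge W_t([i]\cup A')\ge\tfrac12n^{-4F/L^6}W_t([i])\ge\frac{e^{F/2}}{nt}.$$
The first inequality holds by shiftedness. The resulting bound contradicts (F2), which proves Step 4.

By Step 4 and (F1), $H$ grows by $o(1)$ during $[t^*,t_1]$ on every typical set containing $[k]$. By (F3) and (F4),
$$Z_{t_1}\ge\tfrac12n^{-k}Z_{t^*}\ge e^{-O(\eta_0r)}/t_0.$$
Since $\eta_0=o(\eta_1)$, this contradicts Step 1. ∎

**Proof of Theorem 1.** We first show that
$$Z_{t_2}\ge e^{-\eta_2r/4}/t_0.\tag{14}$$
In the first case of Proposition 8, the time $t$ is settled by Lemma 7. Lemma 3 then gives $|\mathcal A_{t_2}|\sim|\mathcal A_t|$, so (14) follows from Lemma 7 and (F3). In the second case, $H$ grows by at most $2$ during $[t_1,t_2]$ on typical sets containing $[j]$. So $Z_{t_2}\ge n^{-j}Z_{t_1}/10$ by (F4), and (14) follows again.

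Now work at time $t_2$. Call $B\cap[2r]$ the *trace* of $B$. At most $e^{-10r}N$ sets have a trace of size above $\kappa r$. The number of smaller traces is $e^{O(r\log L/L)}$. Let $\mathcal J$ consist of the traces of size at most $\kappa r$ whose sets have total weight at least $De^{-\eta_2r/2}/t_0$. By (14) and Lemma 7, sets with trace in $\mathcal J$ make up a $1-o(1)$ fraction of the weight and of $\mathcal A_{t_2}$.

We claim that any $Y,Y'\in\mathcal J$, possibly equal, satisfy
$$|Y\cap[i]|+|Y'\cap[i]|>i\quad\text{for some }i.\tag{15}$$
Suppose not, and take an alive set $A$ with trace $Y$. Every $B$ with trace $Y'$ satisfies $|A\cap[i]|+|B\cap[i]|\le i$ for all $i$. Equivalently, $|A\cap B\cap[i]|\le|[i]\setminus(A\cup B)|$ for all $i$.

Replace $A\cap B$ by the first $|A\cap B|$ vertices outside $A\cup B$. This produces a set $B'\succeq B$ disjoint from $A$. By (3) we may restrict to $|A\cap B|\le\kappa r$, and then the map is at most $e^{O(r\log L/L)}$-to-one. So $t_2W_{t_2}(A)\ge e^{\eta_2r/3}$, contradicting (F2).

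By (15), $\mathcal J$ is intersecting, so $t_2$ is settled. Lemmas 3 and 7 give $|\mathcal F|\sim|\mathcal A_{t_2}|\sim DZ_{t_2}$, which proves (c). By (14) and $w\le2/t_0$, we have $Ne^{-\eta_2r}/t_0\le DZ_{t_2}\le2N/t_0$. This proves (a).

For (b), take $Y=Y'$ in (15). Every $B$ with trace in $\mathcal J$ contains more than half of some initial segment. If $1\notin B$, there is therefore a least $i>0$ with $|B\cap[i]|=i/2$. Complement $B$ within $[i]$. This map is an injection into the sets containing $1$, and it moves each set up in $\preceq$. Hence $\mu_{t_2}(1\in B)\ge1/2-o(1)$. Lemma 7 transfers this bound to $\mathcal A_{t_2}$, and so to $\mathcal F$. ∎

## 7. Proof of Theorem 2

In this section time counts the choices $e_1,e_2,\dots$, and $d(u)$ is the current degree of the vertex $u$. Put
$$q_d=p\lambda^{-d},\qquad a_d=n\prod_{i=0}^{d-1}(Tq_i).$$
The definition of $T$ says that $\min_da_d=1$. Also $T\ge rn^{-1/3}\ge n^\epsilon$, $a_1=Tr$ and $a_2=T^2$.

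Passing to subsequences, we may assume that $Tq_{k-1}=O(1)$ and $Tq_k\to\infty$ for some fixed $k$. Then $a_{d+1}=O(a_d)$ for $d<k$, and $a_k=\Theta(1)$. In particular $k\ge3$, and so $T=O(1/q_2)=O(\lambda r)$. We also have $Tq_2=O(n^{-\epsilon})$, since it is $O(\lambda)$ if $k\ge4$ and $O(T^{-2})$ if $k=3$.

Let $\omega\to\infty$ sufficiently slowly, and consider the first $\omega^2T$ steps. A vertex of degree one is *private*. The history is *sparse* if every chosen set has at least $r/2$ private vertices. Let $B$ be the next chosen set.

**An upper bound.** If the history is sparse, and $U$ is a bounded set of vertices of bounded degree, then
$$\Pr(U\subseteq B)=O\Big(\prod_{u\in U}q_{d(u)}\Big).\tag{16}$$
To prove this, fix $u\in U$ and condition on $U-u\subseteq B$. Suppose that $u\in B$. Let $I=\{i:B\cap e_i=\{u\}\}$ and $d=|I|\le d(u)$.

If $d\ge1$, replace $u$ by a private vertex of each $e_i$ with $i\in I$. Then delete $d-1$ vertices outside $U$ so that the set stays available. At most $\omega^2T=o(r)$ vertices are needed for availability, so there are $\Omega(r^{2d-1})$ ways to do this. Given $I$, each result arises from at most $n^{d-1}$ sets $B$. If $d=0$, replace $u$ by any new vertex; there are $n-r$ ways, and each result arises at most $r$ times.

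In both cases the ratio is $O(q_d)$. Summing over $I$ and iterating over $U$ proves (16). The same proof works if we also condition on one given vertex not lying in $B$.

**Consequences.** For boundedly many distinct vertices $u_l$, prescribe the first $d_l\le k$ steps at which $u_l$ is used. By (16), the probability that this pattern occurs, in steps taken from sparse histories, is
$$O\Big(\prod_l\frac{a_{d_l}}{nT^{d_l}}\Big).\tag{17}$$
Let $\theta$ be the first step at which some degree reaches $k$, and put $T'=T/\omega^{5k}$. First moments in (17) show that whp:

* $\theta\ge T/\omega$;
* at most $\omega^{3k}$ vertices reach degree $k$;
* no two vertices reach degree $k$ within $T'$ steps of each other.

For $2\le d<k$, count the vertices of $e_i$ that have degree $d$ at some step from $i$ onwards. By (17), the $m$th factorial moment of this count is $O((\omega^{2k}a_d/T)^m)$. Take $m$ to be a large constant. Then whp all these counts are at most $n^{\epsilon/2}(1+a_d/T)$.

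These bounds hold up to and including the first step that is not sparse. They give each $e_i$ only $o(r)$ non-private vertices, so there is no such step. They also give, for every $i$,
$$\sum_{u\in e_i,\ 2\le d(u)<k}q_{d(u)}\le n^{\epsilon/2}\sum_{d=2}^{k-1}\Big(q_d+\frac{a_{d+1}}{T^2}\Big)=n^{\epsilon/2}\,O\Big(\frac1T+Tq_2\Big)=o(1).\tag{18}$$

**A lower bound.** Suppose the history is sparse and satisfies (18). Let $v$ have bounded degree $d\ge1$, and suppose all other degrees are below $k$. Then
$$\Pr(v\in B)=\Omega(q_d)\Pr(v\notin B).\tag{19}$$
Indeed, condition on $v\notin B$. By (16) and (18), with probability $1-o(1)$ the set $B$ meets the $d$ chosen sets through $v$ only in private vertices. Delete one such vertex for each of these sets, and insert $v$ and $d-1$ vertices of degree zero. There are $\Omega(n^{d-1})$ ways to do this, and each result arises at most $r^{2d-1}$ times. This proves (19).

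**Degree $k$ is reached.** Divide time into phases of $\lceil\omega T\rceil$ steps. We show that whp, at the end of phase $d\le k$, either step $\theta$ has occurred or $\Omega(\omega a_d)$ vertices have degree at least $d$. For $d=1$ this follows from sparseness.

For the inductive step, mark $x=\Theta(\omega a_d)$ vertices of degree at least $d$. While at least half of them have degree exactly $d$, consider the number promoted to degree $d+1$ in one step. By (16) and (19), it has conditional mean $\Theta(xq_d)$ and second moment $O(xq_d+x^2q_d^2)$. Since $\omega Txq_d=\Theta(\omega^2a_{d+1})\to\infty$, Chebyshev's inequality for martingales applies. Whp the next phase ends with at least
$$\min\big(x/2,\ \Omega(\omega^2a_{d+1})\big)=\Omega(\omega a_{d+1})$$
vertices of degree above $d$. Hence $\theta=O(\omega T)$ whp.

**One vertex takes over.** Let $v$ be the vertex of degree $k$ at step $\theta$. Whp no other vertex reaches degree $k$ by step $\theta+T'$. Choose a constant $k'>k$ with $q_{k'}\ge n$. Since $T'\min(1,q_k)\to\infty$, (19) shows that whp $v$ reaches degree $k'$ at some step $\theta'\le\theta+T'$.

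By (19) again, all but a fraction $O(1/n)$ of the sets available at that step contain $v$. So that time is settled. Let $\mathcal S$ consist of the $\theta'-k'$ sets chosen so far that avoid $v$. Lemma 3 gives the stated structure. Since $\omega$ may grow arbitrarily slowly, we also get the stated bounds on $|\mathcal S|$.

It remains to find the size. Choosing one private vertex from each chosen set shows that after $t$ steps at least
$$(r/2)^t\binom{n-tr}{r-t}=N\cdot\Omega(\lambda)^t$$
sets are available. In the other direction, each step $t<\theta$ multiplies the number of available sets by at most
$$\sum_{u\in e_t}O(q_{d(u)-1})=O(\lambda)\,(rq_1+o(1))=O(\lambda).$$
Here degrees are taken after step $t$, and we used (16), (18) and $rq_1=1$. Since $|\mathcal S|\sim\theta'\sim\theta$, it follows that $|\mathcal F|=N\lambda^{(1+o(1))|\mathcal S|}$. ∎

## 8. What remains open

The windows $r=n^{1/2+o(1)}$ and $r=n^{1-o(1)}$ are not covered here. I expect that $1/2$ in Theorem 1(b) can be replaced by $1$, as in Theorem 2, but I have not proved this.
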